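# Mirror Principle for Convex Bundles in Higher Genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the reconstruction theorem of *Mirror Principle IV* [20] to zero loci of ample vector bundles, and to degeneracy loci, in an arbitrary projective manifold. In each genus finitely many degrees suffice, and under a numerical condition none are needed.

## 1. Some Background

In [20], Lian, Liu and Yau carried the mirror principle of [19] to higher genus. Their reconstruction theorem (Theorem 2.11 there) concerns a balloon manifold $X$, that is, a projective manifold with a torus action having isolated fixed points and pairwise independent tangent weights. If $c_1(X)>0$, it recovers the genus $g$ part of the Euler series $A(t)$ from linking values and finitely many degrees. The bundles on $X$ considered there are concave. The main application in genus zero is to a *convex* bundle $V$, whose Euler class counts curves on the zero locus $Y$ of a section [16]. In higher genus the spaces $H^0(C,f^*V)$ no longer form a bundle, and this case is absent from [20].

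The theory of $X$ itself is now understood. Virtual localization computes all invariants of a balloon manifold [13][21], and Givental [12] and Teleman [26] reconstruct semisimple theories from genus zero. Less is known about $Y$. Complete intersections in projective space can be computed by degeneration [24][2], and the structure of the quintic potentials was found in [6][14]. For a general ambient manifold, the closest work is by Fan and Lee [11]. They give a recursion for a hypersurface $Y$, with insertions from $X$, in degrees $d$ with $Y\cdot d>2g-2$. Its lower terms may involve insertions that do not come from $X$. Chen, Janda and Ruan [7] describe the correction to quantum Lefschetz for complete intersections by their effective invariants.

In this paper we treat bundles of any rank, which need not split, and arbitrary insertions on $Y$. We assume no torus action and no sign condition on $c_1(X)$ or $c_1(Y)$. Let $H$ be a divisor class bounding the quotient line bundles of $V$ from below. We prove that the genus $g$ invariants of $Y$ with $m$ insertions not coming from $X$ can be reconstructed from the theory of $X$ and from the degrees with
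$$H\cdot d\le 2g-2+m$$
(Theorem 2.7). These degrees are finite in number when $H$ is ample on $Y$. This gives the conclusion of [20] for the zero locus of every ample bundle on every balloon manifold (Corollary 2.8). It also covers smooth determinantal and Pfaffian loci, such as Rødland's Calabi–Yau threefold.

If $V$ is ample, $n=\dim Y\ge3$, and $(n-3)H+2K_Y$ is ample, then no initial degrees are needed at all (Theorem 2.9). For instance, let $X$ be any projective manifold of dimension at least 9 and $A$ any ample divisor. Then the theory of $X$ determines that of every smooth divisor in $|aA|$, $a\ge3$, in all genera and with all insertions.

The proof is a computation of Chow groups on the stack of curves with a bundle and a section. Pulling identities back from a universal target is an idea used in [1], and the induction over strata resembles [3]. The generation lemma combines the diagonal argument of Ellingsrud and Strømme [10] with approximation by Quot schemes [5]; compare [15].

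The results have two limits. The coefficients of the recursion are universal, but we do not give them in closed form. We also do not remove the initial degrees for Calabi–Yau threefolds. Lemma 2.10 shows that for line bundles our degree bound is optimal among universal identities.

## 2. Higher Genus

We work over $\mathbf C$, with rational Chow groups in the sense of [9][17]. The first subsection finds generators for the Chow groups of a universal stack. The second derives an identity of virtual classes, the third turns it into a reconstruction theorem, and the last shows that its range is sharp.

**1.** Throughout, $X$ is a projective manifold and $V$ is a nef bundle of rank $r\ge1$ with ample determinant. Let $s$ be a section transverse to zero, with zero locus $i:Y\to X$ of dimension $n$. We fix a rational divisor class $H$ on $X$ such that
$$\deg M\ge \deg f^*H \tag{2.1}$$
for every map $f$ from a nonsingular curve to $X$ and every quotient line bundle $M$ of $f^*V$. If $r=1$ we may take $H=c_1(V)$. If $V$ is ample we may take $H$ ample.

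**2.** For $d\in H_2(X,\mathbf Z)$, let $M_{g,k}(d,Y)$ be the stack of stable maps to $Y$ whose class in $X$ is $d$. We assume $k\ge1$, which loses nothing by the divisor equation. The *invariants* of $Y$ are the numbers
$$\int_{[M_{g,k}(d,Y)]^{vir}} st^*\gamma\,\prod_{j=1}^k\psi_j^{a_j}\,ev_j^*\phi_j,\qquad \gamma\in H^*(\bar M_{g,k}),\quad \phi_j\in H^*(Y). \tag{2.2}$$
Here $st$ is stabilization, and $\bar M_{0,1},\bar M_{0,2}$ are points. Since $\gamma$ is arbitrary, these numbers determine the full Gromov–Witten classes. A class in $i^*H^*(X)$ is called *ambient*. The invariant (2.2) has *type* $(g,d,m)$ if $\phi_{m+1},\dots,\phi_k$ are ambient.

**3.** The *ambient data* consist of the invariants of $X$, the Chern classes of $TX$ and $V$, the rings $H^*(X)$ and $H^*(Y)$ with their integrals, and the map $i^*$. They determine the degree zero invariants of $Y$. To *reconstruct* an invariant is to compute it by finitely many formulas whose coefficients do not depend on $(X,V,s)$.

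**4.** Let $\mathfrak B=\mathfrak B_{g,k,e}$ be the stack of $k$-pointed connected nodal curves $C$ of genus $g$ with a bundle $E$ of rank $r$ and degree $e$. We require that $E$ be nef on each component and that $\omega_C(\sum p_j)\otimes(\det E)^3$ be ample. Nefness is constructible, and Lemma 2.1 below, applied to the components of a normalized generic fiber, shows that it is open. Nef bundles of given degree are bounded. Hence $\mathfrak B$ is a smooth equidimensional quotient stack of finite type.

Let $\mathfrak S$ be the stack of such objects together with a section $\sigma\in H^0(C,E)$. We identify $\mathfrak B$ with the locus $\sigma=0$. The letter $\pi$ denotes a universal curve.

**5.** A *colored graph* $\Gamma$ is a dual graph of genus $g$ with $k$ legs, whose vertices carry genera $g_v$ and degrees $e_v$ with $\sum e_v=e$. Each vertex, edge and leg is black or white, and all edges and legs at a black vertex are black. Let $k_v$ be the number of flags at $v$.

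Let $\mathfrak B_\Gamma$ parametrize points of the $\mathfrak B_{g_v,k_v,e_v}$, with isomorphisms of fibers along the edges. Let $\mathfrak S_\Gamma$ parametrize in addition a section of the glued bundle that vanishes on all black parts. It has a virtual class relative to the smooth stack $\mathfrak B_\Gamma$, defined by $R\pi_*$ of the sheaf of such sections. Gluing gives a finite map $\iota_\Gamma:\mathfrak S_\Gamma\to\mathfrak S$.

Every point of $\mathfrak S$ has its own colored graph, in which black means that $\sigma$ vanishes identically on that part. Let $U_\Gamma\subset\mathfrak S_\Gamma$ be the open substack where the vertex curves are nonsingular and $\sigma$ vanishes identically on no white part.

**6.** Let $\Gamma^+$ arise from $\Gamma$ by adding $l_v$ new legs at each vertex $v$, in the color of $v$. The forgetful map $\rho:\mathfrak S_{\Gamma^+}\to\mathfrak S_\Gamma$ is a tower of universal curves, and it pulls back virtual class to virtual class. A *standard class* $\theta$ is a polynomial in

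* classes pulled back from $A^*(\prod_v\bar M_{g_v,k_v+l_v})$;
* cotangent classes, and their pullbacks under maps forgetting new legs;
* Chern classes of $E$ at the new legs.

We call $\iota_{\Gamma*}\rho_*(\theta\cap[\mathfrak S_{\Gamma^+}]^{vir})$ a *graph class*.

**7.** Put $\mathfrak A=[\mathbf A^r/GL_r]$. By transversality, $(V,s)$ defines a smooth map $X\to\mathfrak A$, and $Y$ is the preimage of the origin. For $e=c_1(V)\cdot d$ we get a map
$$\epsilon:M_{g,k}(d,X)\to\mathfrak S,\qquad f\mapsto(C,f^*V,f^*s).$$
Because $\det V$ is ample, the two stability conditions agree. The complex $R\pi_*f^*T_{X/\mathfrak A}$ defines a virtual pullback $\epsilon^!$, which commutes with proper pushforward, flat pullback and operational classes [23].

The base change $M_\Gamma$ of $\mathfrak S_\Gamma$ is a union, over the splittings of $d$, of fiber products of spaces of stable maps. White vertices map to $X$ and black vertices to $Y$. White edges are glued in $X$, while black edges and legs lie in $Y$. We have
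$$\epsilon^![\mathfrak S_\Gamma]^{vir}=[M_\Gamma]^{vir}, \tag{2.3}$$
where the right side is the Gysin pullback of the product of the usual virtual classes. Indeed, the sequence $0\to T_{X/\mathfrak A}\to T_{X/BGL_r}\to V\to0$ gives a compatible triple of obstruction theories over $\mathfrak B_\Gamma$. So (2.3) follows from the functoriality of virtual pullbacks [23] and the splitting axiom [4]. In particular $\epsilon^![\mathfrak B]=[M_{g,k}(d,Y)]^{vir}$.

**Lemma 2.1.** *Consider a family of nodal curves over a discrete valuation ring, with nonsingular connected generic fiber and special fiber $C$. Let $\nu:\tilde C\to C$ be the normalization. Suppose that a bundle $E$ on the family has, on the generic fiber, a quotient bundle of rank $t$ and degree $a$. Then $\nu^*E$ has a quotient bundle of rank $t$ and total degree at most $a$.*

Proof: Let $g$ be the genus and $\delta$ the number of nodes of $C$. The flat limit of the quotient is a sheaf $F$ on $C$, of rank $t$ on every component, with $\chi(F)=a+t(1-g)$. Put $M=\nu^*F/\text{torsion}$.

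The map $F\to\nu_*M$ has zero-dimensional kernel. At a node with branches $q,q'$, its cokernel is the quotient of $M_q\oplus M_{q'}$ by the image of the fiber of $E$. This has length at most $t$. Therefore
$$\chi(F)\ge\chi(M)-t\delta=\deg M+t(1-g).\qquad\Box$$

### 2.1. Graph classes

**Lemma 2.2.** *Let $B$ be a smooth quotient stack and $\mathcal C\to B$ a disjoint union of smooth projective families of curves. Let $\mathfrak U$ be an open substack of finite type in the stack of coherent sheaves on the fibers, with universal sheaf $G$. Then $A^*(\mathfrak U)$ is spanned by the classes*
$$p_*\big(\gamma\cdot ch_{b_1}(G_1)\cdots ch_{b_l}(G_l)\big),\qquad l\ge0,\quad \gamma\in A^*(\mathcal C^l).$$
*Here $\mathcal C^l$ is the fiber power, $p:\mathcal C^l\times_B\mathfrak U\to\mathfrak U$ is the projection, and $G_j$ is the pullback of $G$ from the $j$th factor.*

Proof: We may fix the rank and degree of $G$ on each part of $\mathcal C$. Choose a relatively ample $\mathcal O(1)$ such that each $G(1)$ is globally generated with $H^1=0$. Put $F=\mathcal O(-1)^{\oplus N}$.

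The surjections $F\to G$ form an open substack $Q^\circ$ of the vector bundle $\mathrm{Hom}(F,G)$ over $\mathfrak U$. Its complement has codimension at least $N-h^0(G(1))+1$. So in any fixed codimension we have $A^*(\mathfrak U)=A^*(Q^\circ)$ for large $N$. Moreover $Q^\circ$ is smooth over $B$, and it is open in a relative Quot scheme $Q$ which is projective over $B$.

On $Q\times_BQ^\circ$, let $K'$ be the universal kernel from the first factor. It is locally free. Let $G$ be the universal quotient from the second factor. On each fiber, $\mathrm{Ext}^1(K',G)$ is a quotient of $\mathrm{Ext}^1(F,G)=0$. Hence $W=\pi_*(K'^\vee\otimes G)$ is a vector bundle.

The composite $K'\to F\to G$ is a section of $W$. Its zero scheme is the graph of the inclusion $Q^\circ\to Q$. The rank of $W$ is the relative dimension of $Q^\circ$, so this section is regular. Consequently, for $a\in A_*(Q)$,
$$a|_{Q^\circ}=pr_{2*}\big(c_{top}(W)\cap pr_1^*a\big).$$
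Every class on $Q^\circ$ is such a restriction.

By Grothendieck–Riemann–Roch, $c_{top}(W)$ is a polynomial in the components of $\pi_*(ch(K'^\vee)\,ch(G)\,td(T_\pi))$. A monomial with $l$ factors is a pushforward from the $l$th fiber power of the curve. Push the factors not involving $G$, together with $a$, forward along the projective map $Q\times_B\mathcal C^l\to\mathcal C^l$. This produces the class $\gamma$. $\Box$

**Lemma 2.3.** *Every class in $A_*(U_\Gamma)$ is the restriction of a sum of classes $\rho_*(\theta\cap[\mathfrak S_{\Gamma^+}]^{vir})$ with $\theta$ standard.*

Proof: Let $B$ be the product of the stacks of nonsingular $k_v$-pointed curves of genus $g_v$, with universal curves $\mathcal C_v$. At a black vertex put $G_v=E_v$. At a white vertex, let $Z_v$ be the divisor of black flags, and define $G_v$ by
$$0\to\mathcal O(Z_v)\xrightarrow{\ \sigma\ }E_v\to G_v\to0 .$$
The $G_v$ are flat families, so they map $U_\Gamma$ to a stack $\mathfrak U$ as in Lemma 2.2. We recover $U_\Gamma$ from $\mathfrak U$ in three steps.

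* At each white vertex we choose an extension of $G_v$ by $\mathcal O(Z_v)$. These extensions form a vector bundle stack. Local freeness and our other conditions are open.
* At each black edge we choose an isomorphism of two fibers. These form an open subset of a vector bundle of rank $r^2$.
* At each white edge we choose an isomorphism matching the two nonzero values of $\sigma$. These form an open subset of an affine bundle of rank $r^2-r$.

Thus $U_\Gamma$ is smooth. By homotopy invariance [17] and excision, $A^*(\mathfrak U)\to A^*(U_\Gamma)$ is onto.

Write $\chi(\cdot,\cdot)$ for the Euler form. Relative to $B$, a white vertex contributes the dimension
$$-\chi(G_v,G_v)-\chi(G_v,\mathcal O(Z_v))=-\chi(E_v,E_v)+\chi(E_v(-Z_v)).$$
Together with the edge contributions above, this shows that $U_\Gamma$ has the expected dimension. Its virtual class is therefore its fundamental class.

At white vertices $ch(G_v)=ch(E_v)-e^{Z_v}$. So by Lemma 2.2, $A^*(U_\Gamma)$ is spanned by pushforwards of products of Chern characters of $E$ with classes $\gamma\in A^*(\prod_v\mathcal C_v^{l_v})$. Over $U_\Gamma$, the stack $\mathfrak S_{\Gamma^+}$ maps birationally onto the pullback of $\prod_v\mathcal C_v^{l_v}$. It remains to extend the pullback of $\gamma$ to a standard class.

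Suppose that $v$ is unstable, so $g_v=0$ and $k_v\le2$. Its factor of $B$ is the classifying stack of $\mathbf G_m$ or of the affine group, and $\mathcal C_v$ is a $\mathbf P^1$-bundle with a section. These factors contribute polynomials in cotangent classes and in the classes of sections. The class of a section has the form $\psi-\rho^*\psi$, so it is standard.

The remaining coefficients of $\gamma$ come from the stable vertices. They pull back to an open subset of the product of the corresponding $\bar M_{g_v,k_v+l_v}$, and they extend to the whole product. $\Box$

Fix $0\le m\le k$ and put $D=p_1+\dots+p_m$. Let $\mathfrak T\subset\mathfrak S$ be the stack of sections of $E(-D)$. It is $\mathfrak S_\Gamma$ for the graph with one white vertex whose black legs are $1,\dots,m$. Let $\partial\mathfrak T$ be its locus of singular curves.

**Lemma 2.4.** *The group $A_*(\partial\mathfrak T)$ is spanned by graph classes for which $\Gamma$ has an edge, the legs $1,\dots,m$ are black, and $U_\Gamma$ is nonempty.*

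Proof: Order these graphs lexicographically, first by the number of edges and then by the number of black parts. This filters $\partial\mathfrak T$ by finitely many closed substacks $Z_0\supset Z_1\supset\cdots$.

If $\Gamma$ has level $j$, then $\iota_\Gamma$ maps $\mathfrak S_\Gamma$ into $Z_j$, and the preimage of $Z_j\setminus Z_{j+1}$ is $U_\Gamma$. The $U_\Gamma$ of level $j$ form a finite surjective cover of $Z_j\setminus Z_{j+1}$, so pushforward from them is onto. By Lemma 2.3 and excision, every class on $Z_j$ is a sum of graph classes and a class on $Z_{j+1}$. The lemma follows by induction. $\Box$

### 2.2. The convex identity

Let $M^{(m)}\subset M_{g,k}(d,X)$ be the locus where the first $m$ marked points map to $Y$. It is the preimage of $\mathfrak T$, and $\epsilon^![\mathfrak T]^{vir}=i^![M_{g,k}(d,X)]^{vir}$, where $i^!$ is the Gysin map of $Y^m\to X^m$. Put
$$\chi=e+r(1-g-m),$$
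and let $c_\chi=0$ if $\chi<0$.

**Theorem 2.5.** *There is a finite list of colored graphs $\Gamma$ and standard classes $\theta$, depending only on $g,k,m,r,e$, with the following properties.*

*(i) In each $\Gamma$ the legs $1,\dots,m$ are black, and every black vertex satisfies $g_v+e_v<g+e$.*

*(ii) For all $(X,V,s)$ and all $d$ with $c_1(V)\cdot d=e$ and $H\cdot d>2g-2+m$, we have in $A_*(M^{(m)})$*
$$[M_{g,k}(d,Y)]^{vir}=c_\chi\big(R\pi_*f^*V(-D)\big)\cap i^![M_{g,k}(d,X)]^{vir}+\sum\iota_{\Gamma*}\rho_*\big(\theta\cap[M_{\Gamma^+}]^{vir}\big).\tag{2.4}$$

Proof: Consider the locus in $\mathfrak T$ where $C$ is nonsingular and $H^1(C,E(-D))\neq0$. Let $\mathfrak T^\circ$ be the complement of its closure.

Over nonsingular curves, $\mathfrak T^\circ$ is a vector bundle of rank $\chi$ over an open part of $\mathfrak B$. The class of the zero section of a vector bundle is its top Chern class. So
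$$[\mathfrak B]-c_\chi\big(R\pi_*E(-D)\big)\cap[\mathfrak T]^{vir}\tag{2.5}$$
vanishes on $\mathfrak T^\circ\setminus\partial\mathfrak T$. By excision, its restriction to $\mathfrak T^\circ$ agrees with that of a class from $\partial\mathfrak T$. By Lemma 2.4, that class is a sum of graph classes of dimension $\dim\mathfrak B$. This defines our list.

We now prove (i). If all vertices of $\Gamma$ are black, then $\mathfrak S_\Gamma=\mathfrak B_\Gamma$ has dimension less than $\dim\mathfrak B$. Such graphs contribute zero, and we discard them.

Suppose that a black vertex of a remaining graph has $g_v=g$ and $e_v=e$. Then the other components form trees of rational curves of degree zero. The nef bundle $E$ is trivial on these trees, so $\sigma$ is constant on each of them. It vanishes where they meet the black vertex, and hence it vanishes identically. This is impossible, since $\Gamma$ has a white vertex and $U_\Gamma\neq\emptyset$.

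For (ii), we claim that $\epsilon$ maps $M^{(m)}$ into $\mathfrak T^\circ$. Otherwise some $(C,f^*V)$ is a limit of pairs $(C',E')$ with $C'$ nonsingular and $H^1(C',E'(-D))\ne0$. By Serre duality there is a nonzero map $E'\to\omega_{C'}(D)$. Its image is a quotient line bundle of degree at most $2g-2+m$. By Lemma 2.1, the pullback of $f^*V$ to the normalization of $C$ has a quotient line bundle of total degree at most $2g-2+m$. By (2.1) this degree is at least $H\cdot d$, a contradiction.

We may therefore apply $\epsilon^!$ to the identity on $\mathfrak T^\circ$. By (2.3) the result is (2.4). $\Box$

In genus zero we recover the following known consequence of [16].

**Lemma 2.6.** *For every $d$ and every $\beta\in H^*(M_{0,k}(d,X))$, the class $ev_{1*}(\beta\cap[M_{0,k}(d,Y)]^{vir})$ is ambient. It equals*
$$i^*ev_{1*}\big(\beta\,c_{top}(\pi_*f^*V(-p_1))\cap[M_{0,k}(d,X)]^{vir}\big).$$

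Proof: Take $g=0$ and $m=1$. For a nef bundle on a tree of rational curves, $H^1(E(-p_1))=0$, by induction on the components. So $\mathfrak T$ is a vector bundle over all of $\mathfrak B$, and (2.5) is zero. Apply $\epsilon^!$ and push forward by $ev_1$. $\Box$

### 2.3. Reconstruction

We call a type $(g,d,m)$ *initial* if $d\neq0$ and $H\cdot d\le2g-2+m$.

**Theorem 2.7.** *The invariants of $Y$ of type $(g,d,m)$ can be reconstructed from the ambient data and the invariants of the initial types $(h,d',m')$ with*
$$h\le g,\qquad 2h+m'\le2g+m .$$
*If $H$ is ample on $Y$, then for given $g$ and $m$ these involve only finitely many degrees $d'$.*

Proof: The last assertion holds because $H\cdot d'\le2g-2+m$. For the first we use induction on $g+e$. We may assume that $d\ne0$ and that the type is not initial.

Lift $\phi_{m+1},\dots,\phi_k$ to $X$. The integrand of (2.2) is then defined on $M^{(m)}$, and we integrate it against (2.4).

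The first term is an integral over $M_{g,k}(d,X)$. Its first $m$ insertions are the classes $i_*\phi_j$, and it is twisted by Chern classes of $R\pi_*f^*V(-D)$. The Grothendieck–Riemann–Roch formula [8] expresses the Chern character of $R\pi_*f^*V$ through evaluation, cotangent and boundary classes. So this term is computed by the ambient data.

Now consider a graph term. The map from $M_{\Gamma^+}$ to $\bar M_{g,k}$ factors through $\prod_v\bar M_{g_v,k_v+l_v}$. After Künneth decomposition, the integrand is a sum of products over the vertices. Each edge inserts a diagonal class:

| Edge | Inserted class |
|---|---|
| white | $\Delta_X$ |
| black, with both ends white | $c_r(V)\,\Delta_X$ |
| from a white vertex to a black one | $(1\times i)^*\Delta_X$ |
| with both ends black | $\Delta_Y$ |

A black leg at a white vertex inserts $i_*\phi_j$.

A pulled-back cotangent class differs from the usual one by divisors of constant rational tails. The splitting axiom removes these tails and multiplies their insertions. This does not change the genus or degree of a vertex, and it does not increase its number of non-ambient insertions.

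Hence white vertices contribute invariants of $X$. Black vertices contribute invariants of $Y$ with $g_v\le g$ and $g_v+e_v<g+e$. It remains to bound their numbers of non-ambient insertions.

Call a flag at a black vertex *open* if it is one of the legs $1,\dots,m$, or if it lies on an edge with both ends black. All other flags at black vertices carry ambient classes. Suppose that a black vertex of genus zero has exactly one open flag, and that this flag lies on an edge. By Lemma 2.6, the vertex passes along that edge an ambient class computed by the ambient data. We delete the vertex and no longer count the opposite flag as open. We repeat this as long as possible.

Let $\Gamma_0$ be a connected component of the remaining black vertices and the edges among them. Let $g_0\le g$ be its genus, and let $m_0\le m$ be its number of open legs. If $m_v$ is the number of open flags at $v$, then
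$$\sum_{v\in\Gamma_0}(2g_v-2+m_v)=2g_0-2+m_0 .$$
If $\Gamma_0$ has more than one vertex, then every $m_v\ge1$ and no vertex has $(g_v,m_v)=(0,1)$. So every summand is nonnegative. In either case each summand is at most the right side, which gives
$$2g_v+m_v\le2g+m .$$
The induction hypothesis now applies to every remaining black vertex. $\Box$

For a gluing sequence $b$ on $Y$, the coefficients of the Euler series of [20] are
$$A_{g,k;d}=ev_{k+1*}\left(\frac{\rho^*b\cdot\Lambda_g(-\alpha)\cap[M_{g,k+1}(d,Y)]^{vir}}{\alpha(\alpha-\psi_{k+1})}\right).$$
Here $\rho$ forgets the last point and $\Lambda_g$ is the Chern polynomial of the Hodge bundle.

**Corollary 2.8.** *Let $X$ be any balloon manifold and suppose that $H$ is ample on $Y$, as we may arrange if $V$ is ample. The bundle $V$ need not be equivariant. Let $b$ be $\Lambda_g(\alpha)$, or more generally any product of Hodge classes, ambient evaluation classes, and multiplicative classes induced by concave bundles on $X$.*

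*Then for given $g$, all the $A_{g,k;d}$ of $Y$ can be reconstructed from the fixed point data of $X$, the classical part of the ambient data, and the invariants of $Y$ in genus at most $g$ in the finitely many degrees with $H\cdot d\le2g-1$.*

Proof: Virtual localization computes the invariants of $X$ from its fixed point data and integrals over moduli spaces of curves [13][21].

Pair $A_{g,k;d}$ with a class on $Y$. If $b$ has no factors from concave bundles, the result is a combination of invariants of type $(g,d,1)$. Otherwise, [8] rewrites it as a sum over graphs with only black vertices and with ambient insertions at the new legs. The count in the preceding proof applies to these graphs with $m=1$. Now use Theorem 2.7. $\Box$

For ample bundles, most initial invariants vanish.

**Theorem 2.9.** *Let $V$ be ample and $n\ge3$.*

*(i) All genus $g$ invariants of $Y$, with arbitrary insertions, can be reconstructed from the ambient data and the invariants of genus $h\le g$ in the nonzero degrees with*
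$$\big((n-2)H+2K_Y\big)\cdot d\le2h-2 .$$
*If $(n-2)H+2K_Y$ is ample on $Y$, there are finitely many such degrees, and there are none for $g\le1$.*

*(ii) If $(n-3)H+2K_Y$ is ample on $Y$, then all invariants of $Y$ in all genera can be reconstructed from the ambient data alone.*

Proof: By Sommese's Lefschetz theorem [18, Theorem 7.1.1], the map $H^j(X)\to H^j(Y)$ is onto for $j<n$. By hard Lefschetz on $Y$, it is also onto for $j>n$. So by linearity we need only consider invariants with $m$ insertions from $H^n(Y)$ and all others ambient.

If the type $(h,d,m)$ is not initial, the proof of Theorem 2.7 reduces such an invariant to smaller $h+e$. Suppose that the type is initial and the invariant is nonzero. The class $\prod_{j\le m}ev_j^*\phi_j\cap[M_{h,k}(d,Y)]^{vir}$ is pulled back from $M_{h,m}(d,Y)$, where it must have nonnegative dimension. This says that
$$-2K_Y\cdot d\ge(n-3)(2h-2)+(n-2)m .$$
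Since $2h-2+m\ge H\cdot d$, the right side is at least $(n-2)H\cdot d-(2h-2)$. This proves (i). The right side is also at least $(n-3)H\cdot d$, which is impossible under the hypothesis of (ii). $\Box$

*Example 1.* Let $A$ be any ample line bundle on any $X$, and suppose that $V\otimes A^{-a}$ is nef for some integer $a\ge1$. Take $H=aA$. By the cone theorem, $K_X+(n+r+1)A$ is nef. Hence $(n-3)H+2K_Y$ is the sum of a nef class and $\big((a-2)(n-1)-6\big)A$. So if $n\ge3$ and
$$(a-2)(n-1)>6,$$
the ambient data determine the whole theory of $Y$. Equality occurs for the cubic sevenfold, the quartic fourfold and the quintic threefold.

*Example 2.* Let $\varphi:E_1\to E_2$ be a map of bundles on a projective manifold $X_0$, with $\mathrm{Hom}(E_1,E_2)$ ample. Let $X$ be the Grassmann bundle of $c$-dimensional subspaces $S\subset E_1$, and put $V=\mathrm{Hom}(S,E_2)$.

Then $V$ is a quotient of the pullback of an ample bundle. So (2.1) holds with $H$ the pullback of a small ample class on $X_0$. Also $X$ embeds in a Grassmann bundle of quotients of $\mathrm{Hom}(E_1,E_2)$, so $\det V$ is ample.

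Suppose that the section induced by $\varphi$ is transverse, and that $\ker\varphi$ never has dimension greater than $c$. Then $Y$ is the degeneracy locus of $\varphi$, and $H$ is ample on $Y$. Thus finitely many degrees suffice in Theorem 2.7. Symmetric and skew-symmetric maps are treated in the same way.

*Example 3.* Let $Y$ be a Calabi–Yau threefold with $H^1(Y)=0$ and $H^2(Y)$ ambient. Then $[M_{g,0}(d,Y)]^{vir}$ is a zero-cycle for $d\neq0$, of degree $N_{g,d}$. Every invariant of genus $g$ and degree $d$ is a known multiple of $N_{g,d}$. Indeed, only classes in $H^0$ and $H^2$ survive on a curve, and the integral over a fiber of the forgetful map is unchanged when the curve is smoothed along with its line bundles. So we may take $m=0$ throughout. All the $N_{g,d}$ are then determined by the ambient data and the $N_{h,d'}$ with $h\le g$ and $H\cdot d'\le2h-2$.

For the quintic this is the bound of [11][7]. For Rødland's Pfaffian threefold of degree 14 in $\mathbf P^6$ [25], take the balloon manifold $X=\mathbf P^6\times Gr(3,7)$ and
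$$V=\big(\Lambda^2(\mathbf C^7)^\vee/\Lambda^2Q^\vee\big)\otimes\mathcal O(1),\qquad H=c_1(\mathcal O_{\mathbf P^6}(1)),$$
where $Q$ is the universal quotient. In every genus $g$, all its invariants follow from the lower genera and from those of degree at most $2g-2$.

### 2.4. The sharpness lemma

For a line bundle and $H=c_1(V)$, Theorem 2.5 holds when $e>2g-2+m$. Below this bound there is no such identity on the universal stack, whatever class replaces $c_\chi$ and whatever boundary terms are allowed.

**Lemma 2.10.** *Let $r=1$ and $0\le e\le2g-2+m$. There is no $\theta\in A^*(\mathfrak B)$ such that $[\mathfrak B]=\theta\cap[\mathfrak T]^{vir}$ over the locus of nonsingular curves.*

Proof: Suppose that $\theta$ exists. We may take it homogeneous of codimension $\chi$. Restrict to one nonsingular pointed curve $C$, and put $N=e-m$. Then $\mathfrak B$ becomes $P\times B\mathbf G_m$, with $P=\mathrm{Pic}^N(C)$, and its cohomology is $H^*(P)[\xi]$.

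Represent $R\pi_*E(-D)$ by a complex $F_0\to F_1$ of bundles of weight one, so that $\mathfrak T\subset F_0$. Pushing the identity forward to $F_0$ gives
$$c_{top}(F_0)=\theta\,c_{top}(F_1).$$
The left side is monic in $\xi$, so $\theta$ is nonzero in cohomology. In particular $\chi=N+1-g\ge0$. Since $N\le2g-2$, it follows that $N\ge0$ and $2\chi\le N$.

The complement of the zero section in $\mathfrak T$ is $\mathrm{Sym}^NC$. It is smooth of the expected dimension, so $\theta$ restricts to zero on it. But by Macdonald [22], the map $H^*(P)[\xi]\to H^*(\mathrm{Sym}^NC)$ is injective in degrees at most $N$. This is a contradiction. $\Box$

## References

[1] D. Abramovich and J. Wise, *Birational invariance in logarithmic Gromov–Witten theory*, Compos. Math. 154 (2018).

[2] H. Argüz, P. Bousseau, R. Pandharipande and D. Zvonkine, *Gromov–Witten theory of complete intersections via nodal invariants*, arXiv:2109.13323.

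[3] Y. Bae and J. Schmitt, *Chow rings of stacks of prestable curves I*, Forum Math. Sigma 10 (2022).

[4] K. Behrend, *Gromov–Witten invariants in algebraic geometry*, Invent. Math. 127 (1997).

[5] E. Bifet, F. Ghione and M. Letizia, *On the Abel–Jacobi map for divisors of higher rank on a curve*, Math. Ann. 299 (1994).

[6] H.-L. Chang, S. Guo and J. Li, *Polynomial structure of Gromov–Witten potential of quintic 3-folds*, Ann. of Math. 194 (2021).

[7] Q. Chen, F. Janda and Y. Ruan, *Punctured logarithmic R-maps*, arXiv:2208.04519.

[8] T. Coates and A. Givental, *Quantum Riemann–Roch, Lefschetz and Serre*, Ann. of Math. 165 (2007).

[9] D. Edidin and W. Graham, *Equivariant intersection theory*, Invent. Math. 131 (1998).

[10] G. Ellingsrud and S. A. Strømme, *Towards the Chow ring of the Hilbert scheme of $\mathbf P^2$*, J. reine angew. Math. 441 (1993).

[11] H. Fan and Y.-P. Lee, *Towards a quantum Lefschetz hyperplane theorem in all genera*, Geom. Topol. 23 (2019).

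[12] A. Givental, *Gromov–Witten invariants and quantization of quadratic Hamiltonians*, math/0108100.

[13] T. Graber and R. Pandharipande, *Localization of virtual classes*, Invent. Math. 135 (1999).

[14] S. Guo, F. Janda and Y. Ruan, *Structure of higher genus Gromov–Witten invariants of quintic 3-folds*, arXiv:1812.11908.

[15] J. Heinloth, *Cohomology of the moduli stack of coherent sheaves on a curve*, in Geometry and Arithmetic, Eur. Math. Soc., 2012.

[16] B. Kim, A. Kresch and T. Pantev, *Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee*, J. Pure Appl. Algebra 179 (2003).

[17] A. Kresch, *Cycle groups for Artin stacks*, Invent. Math. 138 (1999).

[18] R. Lazarsfeld, *Positivity in Algebraic Geometry II*, Springer, 2004.

[19] B. Lian, K. Liu and S.-T. Yau, *Mirror Principle III*, math/9912038.

[20] B. Lian, K. Liu and S.-T. Yau, *Mirror Principle IV*, math/0007104.

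[21] C.-C. M. Liu and A. Sheshmani, *Equivariant Gromov–Witten invariants of algebraic GKM manifolds*, SIGMA 13 (2017).

[22] I. G. Macdonald, *Symmetric products of an algebraic curve*, Topology 1 (1962).

[23] C. Manolache, *Virtual pull-backs*, J. Algebraic Geom. 21 (2012).

[24] D. Maulik and R. Pandharipande, *A topological view of Gromov–Witten theory*, Topology 45 (2006).

[25] E. A. Rødland, *The Pfaffian Calabi–Yau, its mirror, and their link to the Grassmannian $G(2,7)$*, Compositio Math. 122 (2000).

[26] C. Teleman, *The structure of 2D semi-simple field theories*, Invent. Math. 188 (2012).
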